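\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Holomorphic injectivity and genus]{Holomorphic injectivity and the genus of pre-images of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a local biholomorphism $F:X\to\C^n$, $n\geq 2$, takes a value $q$ only once if every complex line through $q$ has connected pre-image of genus at most $n-2$. Nollet and Xavier proved this for pre-images conformal to rigid domains in the sphere. Our bound is optimal in every dimension: in genus $n-1$ the value can be taken any finite number of times. We also disprove their conjecture that connectedness alone suffices when $X=\C^n$, and we find the optimal bound $m-3$ for local diffeomorphisms to $\R^m$ and real planes. The proof represents the Euler class of the Hopf bundle by a two-form whose rank is at most twice the genus.
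\end{abstract}

\maketitle

\section{Introduction}

Deciding when a locally injective holomorphic map is injective is an old problem. In several variables its best known instance is the jacobian conjecture, which Alp\"oge recently disproved in dimensions $n\geq 3$ and which remains open in the plane (see \cite{Gao}). Thus even a polynomial local biholomorphism needs some further hypothesis to be injective.

Nollet and Xavier found such a hypothesis in the pre-images of complex lines. Call a domain in $\CP^1$ \emph{rigid} if each of its holomorphic embeddings into $\CP^1$ is a M\"obius transformation. They proved that a local biholomorphism $F:X\to\C^n$, $n\geq2$, takes a value $q$ only once if $F^{-1}(l)$ is conformal to a rigid domain for all complex lines $l\ni q$ \cite[Theorem 1.1]{NX}. For $X=\C^n$ they conjectured that $F$ is injective as soon as all pre-images of lines are connected \cite[Remark 2.3]{NX}. Chen and Xavier \cite{CX} later replaced rigidity by simple connectivity, when $X$ has a complete K\"ahler metric of negative holomorphic sectional curvature. (They also bound the fibre when some exceptional lines have disconnected pre-images, a situation not treated here.) Xavier \cite{X} obtained analogues for real planes, which we recall below. In all of these results the pre-images have genus zero and are subject to some further restriction.

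In this paper we show that the conformal type plays no role, and that the admissible genus grows with the dimension. The \emph{genus} of a connected orientable surface is the supremum of the genera of its compact connected subsurfaces with boundary. Every domain in $\CP^1$ has genus zero, and for a smooth algebraic curve we recover the geometric genus.

\begin{thm}\label{main}
Let $F:X\to\C^n$ be a local biholomorphism, $n\geq 2$, and let $q\in F(X)$. If $F^{-1}(l)$ is connected and of genus at most $n-2$ for every complex line $l$ through $q$, then $F^{-1}(q)$ is a single point.
\end{thm}

Already for $n=2$ this removes both rigidity and the curvature hypothesis, and it allows arbitrary planar domains. An example in \cite{NX} was meant to show that rigidity is necessary; we locate its error in Remark \ref{error}. The next theorem shows that the bound $n-2$ is optimal, that no estimate on the fibre survives beyond it, and that the conjecture above is false.

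\begin{thm}\label{sharp}
Let $n\geq 2$.
\begin{enumerate}
\item[(a)] There is a non-injective polynomial local biholomorphism $\C^*\times\C^{n-1}\to\C^n$ under which every complex line has non-empty connected pre-image of genus at most $n-1$.
\item[(b)] For each integer $d\geq2$ there is a local biholomorphism $F:X\to\C^n$ such that $F^{-1}(0)$ has exactly $d$ points and $F^{-1}(l)$ is connected and of genus at most $n-1$ for every complex line $l$ through $0$.
\item[(c)] There is a non-injective local biholomorphism $\C^n\to\C^n$ under which every complex line has non-empty connected pre-image. For $n\geq3$ it can be taken polynomial.
\end{enumerate}
\end{thm}

Applying Theorem \ref{main} at each point of the image gives a global criterion, which is sharp by Theorem \ref{sharp}(a):

\begin{corollary}\label{global}
A local biholomorphism $F:X\to\C^n$, $n\geq2$, is injective if every non-empty pre-image of a complex line is connected and of genus at most $n-2$.
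\end{corollary}

An injective \'etale morphism of complex varieties is an open immersion, so in the algebraic setting the converse holds as well:

\begin{corollary}\label{algebraic}
An \'etale morphism of complex varieties $F:X\to\mathbb A^n$, $n\geq2$, is injective if and only if every non-empty pre-image of a line is an irreducible curve of geometric genus at most $n-2$.
\end{corollary}

Finally, the method applies to real planes. For a local diffeomorphism $F:\R^m\to\R^m$ with $m\geq3$, Xavier \cite[Theorem 1.1]{X} showed that $q$ is taken once if all planes through $q$ pull back to surfaces conformal to $\C$, and at most twice if they pull back to surfaces conformal to finitely punctured spheres. Both statements are contained in the following one.

\begin{thm}\label{real}
Let $F:X\to\R^m$ be a local diffeomorphism, $m\geq3$, and let $q\in F(X)$. If every real plane through $q$ has connected pre-image of genus at most $m-3$, then $F^{-1}(q)$ is a single point. For each $m\geq 3$ this fails with $m-2$ in place of $m-3$.
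\end{thm}

As in \cite{NX}, two points over $q$ lead to a contradiction with the topology of the Hopf bundle. In place of a section of an associated bundle, we construct a closed two-form which represents a non-zero multiple of its Euler class and has rank at most twice the genus. In section two we deduce Theorems \ref{main} and \ref{real} from a vanishing statement for Euler classes, and we give the examples. Section three proves the vanishing statement.

\section{Main argument and examples}

Let $\pi:E\to B$ be a smooth submersion with two-dimensional fibres $E_b$, and suppose that the vertical tangent bundle $T_\pi=\ker d\pi$ is oriented. We do not assume that $\pi$ is proper or locally trivial. Thus the fibres may have infinite type, and their topology may change with $b$.

\begin{prop}\label{vanishing}
Suppose that $B$ is a closed manifold and that $s_1,s_2$ are disjoint smooth sections of $\pi$. Let $e_i\in H^2(B;\R)$ be the Euler class of $s_i^*T_\pi$. If for every $b\in B$ the points $s_1(b)$ and $s_2(b)$ lie in one component $S_b$ of $E_b$, and $S_b$ has genus at most $g$, then
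$$(e_1+e_2)^{g+1}=0 .$$
\end{prop}

For fibre bundles of closed surfaces this relation is known. It comes from Morita's work on the symplectic class of the family of Jacobians \cite{Mo}; see also Randal-Williams \cite{RW} and Hain \cite{H}. The section $s_1-s_2$ pulls that class back to a non-zero multiple of $e_1+e_2$, and the class has a representative of rank $2g$. We borrow the idea of bounding the rank. In our situation there is no bundle of Jacobians, and we build the form directly on $E$.

\begin{lemma}\label{planes}
Let $F:X\to\R^m$ be a local diffeomorphism, $B$ a closed manifold, and $P\subset B\times\R^m$ a smooth oriented subbundle of rank two. Suppose that two distinct points $z_1,z_2\in F^{-1}(0)$ lie, for every $b\in B$, in a common component of $F^{-1}(P_b)$ of genus at most $g$. Then $e(P)^{g+1}=0$ in $H^*(B;\R)$.
\end{lemma}

\begin{proof}
Let $E\subset B\times X$ be the pre-image of $P$ under the local diffeomorphism $\mathrm{id}\times F$. Then $E$ is a manifold and $E\to P$ is a local diffeomorphism. Hence the projection $\pi:E\to B$ is a submersion with fibres $F^{-1}(P_b)$, and the orientation of $P$ pulls back to one of $T_\pi$. The sections $s_i(b)=(b,z_i)$ are disjoint, and $dF(z_i)$ identifies $s_i^*T_\pi$ with $P$ as an oriented bundle. So $e_1+e_2=2e(P)$, and Proposition \ref{vanishing} applies.
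\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate $q$ to $0$, and let $P$ be the tautological line bundle over $B=\CP^{n-1}$. If $F^{-1}(0)$ had two points, Lemma \ref{planes} with $g=n-2$ would give $e(P)^{n-1}=0$. But $e(P)^{n-1}$ generates $H^{2n-2}(\CP^{n-1};\R)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Again take $q=0$. Let $B$ be the Grassmannian of oriented planes in $\R^m$ and $P$ its tautological bundle. Sending the plane with oriented orthonormal basis $u,v$ to $[u-\ii\,v]$ identifies $B$ with the smooth quadric $\sum w_j^2=0$ in $\CP^{m-1}$. Taking real parts identifies the restriction of the tautological line bundle with $P$. Thus $\int_B e(P)^{m-2}=\pm2$, and Lemma \ref{planes} with $g=m-3$ rules out two points over $0$. The last assertion is Example \ref{realsharp} below.
\end{proof}

\begin{remark}
The argument gives more than was stated. Suppose that $F:X\to\C^n$ sends $z_1\neq z_2$ to $0$, and let $g\leq n-2$. Taking $B=\mathbb P(V)$, we see that \emph{every} complex subspace $V$ of dimension $g+2$ contains a line $l\ni0$ such that $z_1$ and $z_2$ lie either in different components of $F^{-1}(l)$ or in a component of genus greater than $g$.
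\end{remark}

The next four examples prove Theorem \ref{sharp}. The \emph{index} of an affine line $l\subset\C^n$ will mean the largest $k$ such that the coordinate $w_k$ is non-constant on $l$. We use $t=w_k$ as a parameter on $l$.

\begin{example}[Theorem \ref{sharp}(a)]\label{double}
Put $f(w)=w_1+w_2^3+w_3^5+\dots+w_n^{2n-1}$ and
$$X=\{(w,y)\in\C^n\times\C^*: y^2=f(w)\}.$$
The functions $y,w_2,\dots,w_n$ identify $X$ with $\C^*\times\C^{n-1}$. The projection $F(w,y)=w$ is a polynomial map and a double covering of $\{f\neq0\}$. On a line $l$ of index $k$, the function $f$ is a polynomial $p(t)$ of odd degree $2k-1$, so it is not a square. Therefore $F^{-1}(l)=\{y^2=p(t),\ y\neq0\}$ is an irreducible curve of genus at most $k-1\leq n-1$.
\end{example}

\begin{example}[Theorem \ref{sharp}(b)]\label{sheets}
We glue $d$ copies of $\C^n$ along families of rays. First we construct a finite set $A=A_1\sqcup\dots\sqcup A_{d-1}$, open sets $U_\alpha\subset\CP^{n-1}$ for $\alpha\in A$, and smooth sections $\sigma_\alpha$ of the Hopf map $S^{2n-1}\to\CP^{n-1}$ defined near $\overline{U}_\alpha$, such that
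\begin{enumerate}
\item[(i)] for each $i$, the sets $U_\alpha$ with $\alpha\in A_i$ cover $\CP^{n-1}$;
\item[(ii)] the compact sets $\sigma_\alpha(\overline U_\alpha)$ are pairwise disjoint;
\item[(iii)] no point lies in more than $d+2n-3$ of the sets $U_\alpha$.
\end{enumerate}

We begin with open sets $V_\alpha$ satisfying (i) and (ii). The compact sets $Q_j=\{[w]:|w_j|=\max_k|w_k|\}$ cover $\CP^{n-1}$, and the Hopf map has a smooth section $\sigma^j$ over $\{w_j\neq0\}$. We treat the pairs $(i,j)$ one at a time. The union $K$ of the sets $\sigma_\alpha(\overline V_\alpha)$ chosen so far is compact and meets each Hopf circle in a finite set. So each point of $Q_j$ has a neighbourhood $V$, with $\overline V\subset\{w_j\neq0\}$, such that $\lambda\sigma^j(\overline V)$ misses $K$ for some $\lambda\in S^1$. Finitely many such $V$ cover $Q_j$. After a small perturbation their constants $\lambda$ are distinct, so the sets $\lambda\sigma^j(\overline V)$ are disjoint from $K$ and from one another. We add the pairs $(V,\lambda\sigma^j)$ to the $i$th family.

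To obtain (iii) we shrink the $V_\alpha$. For each $i$, take a smooth partition of unity $\{\rho_\alpha\}_{\alpha\in A_i}$ subordinate to the $i$th cover. Given real constants $c_\alpha$ with $|c_\alpha|<1/(2\#A)$, put
$$C_\alpha=\{l:\ \rho_\alpha(l)+c_\alpha\geq\rho_\beta(l)+c_\beta\ \text{ for all }\beta\in A_i\},\qquad \alpha\in A_i .$$
These compact sets satisfy (i). Since $\max_\beta\rho_\beta\geq1/\#A$, we have $\rho_\alpha>0$ on $C_\alpha$, so $C_\alpha\subset V_\alpha$. Given $l$, let $J=\{\alpha\in A:l\in C_\alpha\}$ and pick $\alpha_i\in J\cap A_i$ for each $i$. Then $l$ solves the $\#J-(d-1)$ equations
$$\rho_\alpha(l)-\rho_{\alpha_i}(l)=c_{\alpha_i}-c_\alpha,\qquad \alpha\in J\cap A_i,\ \ \alpha\neq\alpha_i ,$$
whose right sides are independent linear functions of the constants. A smooth map from $\CP^{n-1}$ to a Euclidean space of dimension greater than $2n-2$ has image of measure zero. So for almost every choice of constants, $\#J-(d-1)\leq 2n-2$ for all $l$. By compactness, sufficiently small open neighbourhoods $U_\alpha\subset V_\alpha$ of the $C_\alpha$ satisfy (i)--(iii).

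Now set $H_\alpha=\{r\sigma_\alpha(l):l\in U_\alpha,\ r>1\}\subset\C^n$. By (ii) the closures $\overline H_\alpha$ are pairwise disjoint. The set $Y=\C^n-\bigcup_\alpha(\overline H_\alpha-H_\alpha)$ is open, and the $H_\alpha$ are disjoint smooth real hypersurfaces, closed in $Y$ and transverse to the complex lines through $0$. Cut $d$ copies of $Y$ along all the $H_\alpha$. Reglue them so that crossing $H_\alpha$, for $\alpha\in A_i$, interchanges sheets $i$ and $i+1$ and preserves the others. This gives a $d$-sheeted covering $F:X\to Y$, which is a local biholomorphism for the pulled back complex structure. The point $0\in Y$ has $d$ pre-images.

Let $l$ be a complex line through $0$. It meets each $\overline H_\alpha$ in a closed ray or not at all. The complement of these rays in $l$ is star-shaped, so over it lie $d$ connected sheets, whose union is dense in $F^{-1}(l)$. By (i), sheet $i$ is joined to sheet $i+1$ across one of the rays. Hence $F^{-1}(l)$ is connected. It is an open subset of a connected $d$-sheeted branched cover $\Sigma$ of $l\cup\{\infty\}$, whose finite branch values are the points $\sigma_\alpha(l)$ with $l\in U_\alpha$, each of them simple. By (iii) and the Riemann--Hurwitz formula,
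$$2\,\mathrm{genus}(\Sigma)-2\leq-2d+(d+2n-3)+(d-1)=2n-4 .$$
So $F^{-1}(l)$ has genus at most $n-1$. Note that $X$ is connected, being the union of the surfaces $F^{-1}(l)$.
\end{example}

In the following two examples we compose a non-injective map with a polynomial automorphism of the target. Kaliman \cite{K} used such compositions to make the fibres of a component of a Keller map irreducible.

\begin{example}[Theorem \ref{sharp}(c)]\label{entire}
The map
$$F(z,w)=(e^z-w^5-w^3,\ w)$$
is a counterexample to the conjecture of Nollet and Xavier in $\C^2$. For general $n$, put $d_1=1$, choose primes $d_2,\dots,d_n$ with $d_k\geq d_{k-1}+3$, and set
$$h(w_2,\dots,w_n)=\sum_{k=2}^n\bigl(w_k^{d_k}+w_k^{d_k-2}\bigr),$$
$$F(z,w_2,\dots,w_n)=(e^z-h,\ w_2,\dots,w_n).$$
Then $F$ has Jacobian determinant $e^z$ and is not injective. If $p(t)$ is the restriction of $w_1+h$ to a line $l$, then $F^{-1}(l)\cong\{(z,t):e^z=p(t)\}$. This is a regular covering of $\{p\neq0\}$ with group $\mathbb Z$, and a loop about a zero of multiplicity $\mu$ acts as $\mu\in\mathbb Z$. So it is connected if the multiplicities of the zeros of $p$ have greatest common divisor $1$.

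If $l$ has index $1$, then $p$ has degree one. If $l$ has index $k\geq2$, then with $d=d_k$ we have
$$p(t)=t^d+t^{d-2}+(\text{terms of degree at most }d-3).$$
The greatest common divisor divides the prime $d$. If it were $d$, then $p=(t-c)^d$. The coefficient of $t^{d-1}$ would force $c=0$, contradicting the coefficient of $t^{d-2}$. Hence $F^{-1}(l)$ is non-empty and connected for every $l$.
\end{example}

\begin{example}[Theorem \ref{sharp}(c), polynomial case]\label{keller}
Alp\"oge's map $G=(f_1,f_2,f_3):\C^3\to\C^3$ is given by
\begin{align*}
f_1&=(1+xy)^3z+y^2(1+xy)(4+3xy),\\
f_2&=y+3x(1+xy)^2z+3xy^2(4+3xy),\\
f_3&=2x-3x^2y-x^3z .
\end{align*}
It has Jacobian determinant $-2$ and is not injective \cite[\S3.4]{Gao}. Its fibres are governed by a cubic, a rescaling of the tangency polynomial of \cite{Gao}. Namely, for $x\neq0$ and $\zeta=y+1/x$, direct substitution shows that
$$\varphi(T)=f_3T^3-2T^2+f_2T-2f_1$$
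satisfies $\varphi(\zeta)=0$ and $\varphi'(\zeta)=2/x$. Conversely, prescribe values of $f_1,f_2,f_3$ and a simple root $\zeta$ of $\varphi$. The equations $x=2/\varphi'(\zeta)$ and $y=\zeta-1/x$, with the formula for $f_3$, determine a point $(x,y,z)$. It has the prescribed image, because $f_1$ and $f_2$ are determined by $f_3$, $\zeta$, $\varphi(\zeta)$ and $\varphi'(\zeta)$. Since $f_3\neq0$ implies $x\neq0$, the fibres of $G$ over points with $f_3\neq0$ correspond to the simple roots of $\varphi$.

For $n\geq3$, let $u=w_1+w_2^2+w_3^4+\dots+w_n^{2^{n-1}}$ and consider the polynomial automorphism
$$\Psi(w)=(w_2+u^3,\ u,\ w_3+u^2,\ w_4,\dots,w_n).$$
Then $F=\Psi^{-1}\circ(G\times\mathrm{id}_{\C^{n-3}})$ is a non-injective polynomial local biholomorphism of $\C^n$. On a line $l$ of index $k$, the degree of $u$ is $\delta=2^{k-1}$. So along $\Psi(l)$ the coordinates $f_1,f_2,f_3$ are polynomials in $t$ of degrees $3\delta,\delta,2\delta$.

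Suppose that $\varphi$ has a root in $\C(t)$. It is non-zero; let $\mu\in\mathbb Z$ be its order of growth at infinity. The four terms of $\varphi$ then have orders
$$2\delta+3\mu,\qquad 2\mu,\qquad \delta+\mu,\qquad 3\delta .$$
The first is strictly the largest if $\mu>\delta/3$, and the last is if $\mu<\delta/3$. As $\delta/3\notin\mathbb Z$, this is a contradiction. Thus the cubic $\varphi$ is irreducible over $\C(t)$. Up to finitely many points, the smooth curve $F^{-1}(l)$ is isomorphic to the irreducible curve $\{\varphi=0\}$, so it is non-empty and connected.
\end{example}

\begin{remark}
The genera in Example \ref{keller} are bounded, since the degrees are. We have not determined the least $g$ for which a non-injective local biholomorphism with source $X=\C^n$ can have all pre-images of lines connected and of genus at most $g$. It is at least $n-1$ by Corollary \ref{global}. It is finite for $n\geq3$, and we do not know whether it is finite for $n=2$.
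\end{remark}

\begin{example}\label{realsharp}
We show that Theorem \ref{real} is sharp, by a variant of the covering of a knot complement in \cite[\S2.4]{X}. Define $f:\R^m\to\C$ by
$$f=\prod_{j=1}^{m-1}f_j,\qquad f_j(x)=|x|^2-j^2+\ii\,(x_j-1/m).$$
Let $X=\{(x,y)\in\R^m\times\C^*:y^2=f(x)\}$ and $F(x,y)=x$. Then $F$ is a local diffeomorphism, and $0$ has two pre-images.

Let $P$ be a plane through $0$. The zeros of $f_j$ on $P$ are the points where the circle of radius $j$ meets the set $\{x_j=1/m\}$, which is a line or is empty. So $f|_P$ has at most $2m-2$ zeros, and different factors have different zeros. The norms $a_j$ of the functionals $x_j|_P$ satisfy $\sum_{j=1}^m a_j^2=2$ and $a_m\leq1$. Hence $a_j>1/m$ for some $j<m$. For this $j$ the line is at distance less than $1$ from the origin and crosses the circle transversally, giving a zero about which $f|_P$ has winding number $\pm1$. Thus $F^{-1}(P)$ is connected. It is an open subset of a double cover of the sphere with an even number of branch points, at most $2m-1$ including $\infty$. Its genus is therefore at most $m-2$.
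\end{example}

\begin{remark}\label{error}
Theorem \ref{main} conflicts with \cite[Example 2.7]{NX}. There the map $F(z,w)=((w+2)e^{7z},w)$ is restricted to an open subset of the unit bidisc containing $(0,0)$ and $(2\pi\ii/7,0)$, which both map to $q=(2,0)$. It is asserted that all lines through $q$ have connected pre-images. However, the line $w_1=w_2+2$ passes through $q$, and its pre-image is $\{e^{7z}=1\}$, on which $z$ is locally constant. The two points therefore lie in different components, however the open subset is chosen. Theorem \ref{real} likewise excludes the possibility, mentioned without proof after \cite[Theorem 1.1]{X}, of an infinite fibre when each plane through $q$ pulls back to $\R^2$ minus a discrete set.
\end{remark}

\section{The vanishing proof}

We now prove Proposition \ref{vanishing}, keeping its notation. We will represent $e_1+e_2$ by a closed two-form on $B$ which has rank at most $2g$ at every point.

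Two standard properties of submersions are needed. The first is integration along the fibres. The operator $\pi_*$ is defined on compactly supported forms on $E$ by means of product charts and a partition of unity. It lowers degrees by two and commutes with $d$ (compare \cite[\S6]{BT}). The second is local triviality near a compact part of a fibre. As in Ehresmann's theorem, it follows by lifting coordinate vector fields from $B$ and composing their flows.

\begin{fact}\label{trivial}
Let $D$ be a relatively compact open subset of $E_{b_0}$. There are a neighbourhood $U$ of $b_0$ and a smooth open embedding $\Phi:U\times D\to E$ such that $\pi(\Phi(b,x))=b$ and $\Phi(b_0,x)=x$.
\end{fact}

The fibrewise exponential map of a Riemannian metric gives disjoint tubular neighbourhoods $N_i$ of the sections $s_i(B)$, each identified over $B$ with the oriented plane bundle $s_i^*T_\pi$. Let $\tau_i$ be a Thom form on $N_i$, supported in a closed disc bundle $K_i$ and extended by zero to $E$. It is closed, $\pi_*\tau_i=1$, and $s_i^*\tau_i$ represents $e_i$ \cite[\S6]{BT}. On $N_i$ the form $\tau_i$ is cohomologous to $\pi^*s_i^*\tau_i$, so $\pi_*(\tau_i\wedge\tau_i)$ also represents $e_i$. Put
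$$\tau=\tau_1-\tau_2,\qquad K=K_1\cup K_2 .$$
Since $K_1$ and $K_2$ are disjoint, $\tau\wedge\tau=\tau_1\wedge\tau_1+\tau_2\wedge\tau_2$. Hence
\begin{equation}\label{class}
[\pi_*(\tau\wedge\tau)]=e_1+e_2 .
\end{equation}

The connectedness hypothesis enters through the following lemma.

\begin{lemma}\label{primitive}
There is a compactly supported one-form $\beta$ on $E$ such that $\Omega=\tau-d\beta$ restricts to zero on every fibre. Moreover, the support of $\Omega$ meets $E_b$ only in $S_b$.
\end{lemma}

\begin{proof}
Fix $b_0\in B$. The set $K\cap E_{b_0}$ consists of two disjoint closed discs in the connected surface $S_{b_0}$. Joining them by an arc and thickening, we find a relatively compact open subset $D\subset S_{b_0}$ which contains both and is diffeomorphic to $\R^2$. Let $x,y$ be coordinates on $D$, and choose $R$ so that both discs lie in the open square $(-R,R)^2$.

Take $\Phi:U\times D\to E$ as in Fact \ref{trivial}. The set $K-\Phi(U\times(-R,R)^2)$ is compact and misses $E_{b_0}$. So after shrinking $U$ we have
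$$K\cap\pi^{-1}(U)\subset\Phi(U\times(-R,R)^2).$$
For $b\in U$, the connected set $\Phi(\{b\}\times D)$ contains $s_1(b)$ and therefore lies in $S_b$. The restriction of $\tau$ to it has the form $h(b,x,y)\,dx\wedge dy$, where $h$ is smooth and vanishes outside the square. Since each $\tau_i$ has fibre integral one, $\iint h\,dx\,dy=0$.

Choose a smooth function $\chi$ supported in $[-R,R]$ with integral one. Put $k(b,y)=\int_\R h(b,x,y)\,dx$ and
\begin{align*}
\beta_U={}&\Bigl(\int_{-\infty}^x\bigl(h(b,r,y)-\chi(r)k(b,y)\bigr)\,dr\Bigr)dy\\
&-\chi(x)\Bigl(\int_{-\infty}^y k(b,r)\,dr\Bigr)dx .
\end{align*}
This one-form is supported in $U\times[-R,R]^2$, and on each fibre $d\beta_U$ restricts to $h\,dx\wedge dy$. We regard it as a form on $\pi^{-1}(U)$, using $\Phi$ and extension by zero.

Cover $B$ by finitely many such sets $U$, take a subordinate partition of unity $\{\rho_U\}$, and let $\beta=\sum_U(\rho_U\circ\pi)\,\beta_U$. This form has compact support. Each $d(\rho_U\circ\pi)$ vanishes along the fibres, so $d\beta$ and $\tau$ have the same restriction to every fibre. By construction, the supports of $\tau$ and $\beta$ meet $E_b$ only in $S_b$.
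\end{proof}

The form $\Omega$ is closed and compactly supported. Define
$$\omega=\pi_*(\Omega\wedge\Omega).$$
Since $\Omega\wedge\Omega-\tau\wedge\tau=-d\bigl(\beta\wedge(\Omega+\tau)\bigr)$, it follows from \eqref{class} that $\omega$ is a closed two-form representing $e_1+e_2$.

\begin{lemma}\label{rank}
At every point $b\in B$, the form $\omega$ has rank at most $2g$.
\end{lemma}

\begin{proof}
Choose coordinates $b_1,\dots,b_N$ near $b$. Let $\eta_j$ be the one-form on $E_b$ obtained by contracting $\Omega$ with a lift of $\partial/\partial b_j$ and restricting to the fibre. Two lifts differ by a vertical vector and $\Omega$ vanishes on the fibres, so $\eta_j$ does not depend on the lift. It is therefore globally defined on $E_b$, with compact support in $S_b$.

In a product chart with fibre coordinates $x,y$, the form $\Omega$ has no $dx\wedge dy$ term, so
$$\Omega=\sum_j db_j\wedge\eta_j+\sum_{j<k}a_{jk}\,db_j\wedge db_k ,$$
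with each $\eta_j$ a combination of $dx$ and $dy$. The coefficient of $db_j\wedge dx\wedge dy$ in the equation $d\Omega=0$ shows that $\eta_j$ is closed on $E_b$. Only those terms of $\Omega\wedge\Omega$ which contain $dx\wedge dy$ contribute to the fibre integral. Hence
\begin{equation}\label{formula}
\omega_b=-\sum_{j,k}\Bigl(\int_{S_b}\eta_j\wedge\eta_k\Bigr)\,db_j\wedge db_k .
\end{equation}

The supports of $\eta_1,\dots,\eta_N$ lie in the interior of a compact connected subsurface of $S_b$. Cap off its boundary circles with discs to obtain a closed oriented surface $\Sigma$ of genus at most $g$. The $\eta_j$ extend by zero to closed forms on $\Sigma$, and the integrals in \eqref{formula} are the intersection numbers of their classes in $H^1(\Sigma;\R)$. This space has dimension at most $2g$, so the matrix of these integrals has rank at most $2g$.
\end{proof}

By Lemma \ref{rank}, the form $\omega^{g+1}$ vanishes identically. Since $\omega$ represents $e_1+e_2$, we conclude that $(e_1+e_2)^{g+1}=0$. This proves Proposition \ref{vanishing}, and with it Theorems \ref{main} and \ref{real}. \qed

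\end{document}
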